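\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorema}{Theorem (Existence of minimisers with prescribed asymptotics)}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\B}{\mathcal{B}}
\newcommand{\pout}{\partial^{\mathrm{out}}}
\newcommand{\pin}{\partial^{\mathrm{in}}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Sh}{Sh}

\title{A short proof of the existence of Allen-Cahn minimisers on hyperbolic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
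Mramor proved that, on a Gromov-hyperbolic graph satisfying an isoperimetric inequality, the Allen-Cahn equation has global minimisers whose phases are prescribed on the boundary at infinity. We give a short proof of this theorem. It rests on one weighted inequality, obtained by resetting a minimiser to a pure phase on the superlevel sets of a function and integrating over the levels. The proof allows a weaker isoperimetric inequality and does not require the graph to be visual.
\end{abstract}

\section{Introduction}

We first state the theorem, and then compare our proof with the original one and with related work.

\subsection{Setting and results}

Let $\Gamma=(G,E)$ be an infinite connected graph in which every vertex has at most $S$ neighbours, and suppose that its path metric $d$ is Gromov hyperbolic. Fix a base vertex $v$ and write $|g|:=d(v,g)$ and $\B_n:=\{g\in G \mid |g|\le n\}$. The compactification $\overline\Gamma=\Gamma\cup\p\Gamma$ carries a visual metric $d_\varepsilon$, recalled in section \ref{graphs}. Since the degrees are bounded, there are $D,C_D>0$ with
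\begin{equation}\label{growth}
\#\B_n\le C_De^{\varepsilon Dn}\quad\text{for all } n\ge0. \tag{G}
\end{equation}
We assume that there are $C_0>0$ and $\alpha\in(0,1)$, with $\alpha>1-1/D$, such that
\begin{equation}\label{IP}
(\#A)^\alpha\le C_0\,\#(\pout A)\quad\text{for all finite } A\subset G. \tag{IP}
\end{equation}
Here $\pout A$ is the set of vertices outside $A$ with a neighbour in $A$.

Let $V:\R\to\R$ be a $C^2$ function with two consecutive non-degenerate absolute minima $c_0<c_1$. We write $h\sim g$ for adjacent vertices and, for $x:G\to\R$, put $|\nabla_gx|^2:=\sum_{h\sim g}(x_h-x_g)^2$. The Allen-Cahn equation
\begin{equation}\label{AC}
\sum_{h\sim g}(x_h-x_g)=V'(x_g),\qquad g\in G, \tag{AC}
\end{equation}
is the Euler-Lagrange equation of the action
\begin{equation}\label{W}
W(x):=\sum_{g\in G}\Big(\frac14|\nabla_gx|^2+V(x_g)\Big)
=\frac12\sum_{\{g,h\}\in E}(x_g-x_h)^2+\sum_{g\in G}V(x_g). \tag{W}
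\end{equation}
A function is a \emph{global minimiser} if no change at finitely many vertices lowers its action (see definition \ref{def_min}). Global minimisers solve (\ref{AC}).

\begin{theorema}
Let $D_0,D_1\subset\p\Gamma$ have disjoint interiors, let each be the closure of its interior, and let $D_0\cup D_1=\p\Gamma$. There is a global minimiser $x:G\to[c_0,c_1]$ with the following property. For each $\eta>0$ and $j\in\{0,1\}$, the set $\mathring D_j$ has an open neighbourhood $\mathcal O_j\subset\overline\Gamma$ such that
\[
|x_g-c_j|\le\eta\quad\text{for all } g\in G\cap\mathcal O_j.
\]
\end{theorema}

This contains the main theorem of Mramor \cite{M}. There the exponent is $\alpha=\frac{4D}{4D+1}$, which exceeds $1-1/D$, and $\Gamma$ is also assumed to be visual: every vertex lies uniformly close to a geodesic ray from $v$. In \cite[section 4.2]{M} the theorem is restated in a form that is uniform over the approximating minimisers on balls. We prove that form too, with an exponential rate, in the appendix.

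\subsection{Motivation}

\subsubsection{Minimisers with prescribed asymptotics}

On the hyperbolic space $\mathbb H^n$, entire solutions of the Allen-Cahn equation with prescribed phases at infinity were constructed by Birindelli and Mazzeo \cite{BM}, Pisante and Ponsiglione \cite{PP}, and Mazzeo and Saez \cite{MS}. They start from one-dimensional solutions, which are provided by the symmetries of the space. Mramor developed a variational method which does without such solutions. He treated hyperbolic groups with a small coefficient in front of the Laplacian in \cite{M0}, and the present setting in \cite{M}. We know of no other proof of the theorem.

\subsubsection{The original argument and the present one}

As in \cite{M}, we obtain $x$ as a limit of minimisers on balls, and the task is to show that the limit retains the boundary data. We also keep the central idea of \cite{M0,M}, which is to combine minimality with (\ref{IP}) on a family of nested sets.

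In \cite{M} these sets are cones, defined through shadows, and their boundaries are placed in disjoint annuli. A piecewise defined competitor, analysed case by case, shows that many vertices of the wrong phase in one cone force many more in the next. An induction over scales then contradicts (\ref{growth}). Two further lemmas, on connected components and on the geometry of cones, give the convergence.

We measure the deviation from a phase $c$ by the single quantity $(x-c)^2$. The competitor can then be the constant $c$, and the resulting inequality can be integrated over the superlevel sets of an arbitrary function $\phi\ge0$. For a minimiser on a finite set whose boundary values equal $c$ on $\{\phi>0\}$, this gives
\[
\|\phi^k(x-c)^2\|_{1/\alpha}\le C\|\nabla\phi\|_p^k,
\]
where $p\to1/(1-\alpha)$ as $k\to\infty$. The right-hand side is finite if $\phi$ is Lipschitz for the visual metric and $p>D$. The theorem follows because the terms of a convergent series tend to zero. The cones, the case analysis, the induction and the two further lemmas are not needed.

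\subsubsection{Relation to the Dirichlet problem for harmonic functions}

Our tools are classical. Solving a Dirichlet problem at infinity through an integral bound that is uniform along an exhaustion is the method of Cheng \cite{Cheng} and V\"ah\"akangas \cite{Va} for harmonic and $\mathcal A$-harmonic functions. See also \cite{CHR}, and \cite{HLV} for $p$-harmonic functions on Gromov-hyperbolic spaces. For those equations the bound comes from testing the equation. This is not sufficient here, since $V$ is not convex, and we use a sharp cut-off and minimality in its place. Integrating over level sets with Minkowski's inequality is the usual way to derive a Sobolev inequality from an isoperimetric one \cite{FF}. Lemma \ref{summable} is a standard observation in $\ell^p$-cohomology, see \cite{BP}, and the appendix uses the hole-filling argument of Widman \cite{Wi}.

\subsection{Outline}

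Section \ref{graphs} contains the one property of the visual metric that we need. In section \ref{var} we construct minimisers on finite sets and prove two elementary estimates. Section \ref{asymptotics} combines them into the weighted inequality and deduces the theorem. The appendix is not used in this proof.

\section{Hyperbolic graphs and the visual metric}\label{graphs}

View the edges as intervals of length one. For $y,y'\in\Gamma$ set
\[
d_\varepsilon(y,y'):=\inf_\gamma\int_\gamma e^{-\varepsilon d(v,\gamma(s))}\,ds,
\]
where the infimum is over paths from $y$ to $y'$, parametrised by arc length. For small $\varepsilon>0$ the completion of $(\Gamma,d_\varepsilon)$ is the Gromov compactification $\overline\Gamma$, and each geodesic ray converges to its class in $\p\Gamma$ \cite[chapter 11]{CDP}. We fix such an $\varepsilon$. This description of the topology in the theorem is our only use of hyperbolicity.

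For $f:G\to\R$ and $p\ge1$ we write
\[
\|f\|_p:=\Big(\sum_{g\in G}|f_g|^p\Big)^{1/p},\qquad
\|\nabla f\|_p:=\Big(\sum_{g\in G}|\nabla_gf|^p\Big)^{1/p}.
\]

\begin{lemma}\label{summable}
If $\phi:G\to\R$ is Lipschitz for $d_\varepsilon$ and $p>D$, then $\|\nabla\phi\|_p<\infty$.
\end{lemma}

\begin{proof}
For $h\sim g$, the edge joining them shows that $d_\varepsilon(g,h)\le e^{-\varepsilon(|g|-1)}$. Hence $|\nabla_g\phi|$ is at most a constant times $e^{-\varepsilon|g|}$. By (\ref{growth}),
\[
\sum_{g\in G}e^{-\varepsilon p|g|}\le C_D\sum_{n\ge0}e^{-\varepsilon(p-D)n}<\infty.\qedhere
\]
\end{proof}

\section{The variational problem}\label{var}

We normalise $V(c_0)=V(c_1)=0$, so that $V\ge0$ on $\R$ and $V>0$ on $(c_0,c_1)$. Put $L:=c_1-c_0$ and $q:=1/\alpha>1$. Since the minima are non-degenerate, there is a $\mu>0$ such that, for $c\in\{c_0,c_1\}$ and $s\in[c_0,c_1]$,
\begin{equation}\label{wells}
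V(s)\le\mu(s-c)^2,\qquad\text{and}\qquad (s-c)^2\le\mu V(s)\ \text{ if } |s-c|\le L/2.
\end{equation}
The letter $C$ denotes constants that depend only on $S,C_0,\alpha,V$ and, from section \ref{asymptotics} on, an exponent $k$.

\subsection{Minimal solutions}

If $x$ and $x'$ differ on a finite set, we understand $W(x')-W(x)$ as the sum of the differences of the edge terms and vertex terms in (\ref{W}). This is a finite sum. It involves only the values of $x$ and $x'$ on that set and its neighbours.

\begin{definition}\label{def_min}
A function $x:G\to\R$ is a \emph{minimiser on} $\B\subset G$ if $W(x')-W(x)\ge0$ whenever $x'$ differs from $x$ only on a finite subset of $\B$. A minimiser on $G$ is a \emph{global minimiser}.
\end{definition}

\begin{lemma}\label{existence}
Let $f:G\to[c_0,c_1]$. For each $N$ there is a minimiser $x^N:G\to[c_0,c_1]$ on $\B_N$ which equals $f$ outside $\B_N$. A subsequence of $(x^N)$ converges pointwise to a global minimiser.
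\end{lemma}

\begin{proof}
Let $x^N$ minimise the continuous function $W(x)-W(f)$ on the compact set of all $x:G\to[c_0,c_1]$ that equal $f$ outside $\B_N$. Truncating a real-valued competitor to $[c_0,c_1]$ increases no term of (\ref{W}), so $x^N$ is a minimiser on $\B_N$. A diagonal argument gives a pointwise convergent subsequence. For finitely supported $y$, the inequality $W(x^N+y)-W(x^N)\ge0$ holds for large $N$. It involves a fixed finite set of vertices, so it passes to the limit.
\end{proof}

\subsection{Two estimates for the action}

Fix $c\in\{c_0,c_1\}$. The first estimate is our only use of (\ref{IP}).

\begin{lemma}\label{lower}
If $y:G\to[c_0,c_1]$ equals $c$ outside a finite set, then
\[
\|(y-c)^2\|_q\le C\,W(y).
\]
\end{lemma}

\begin{proof}
Let $u:=|y-c|\le L$ and $T:=\{u>L/2\}$. From $\|\cdot\|_q\le\|\cdot\|_1$ and (\ref{IP}) we get
\[
\|u^2\|_q\le\sum_{g\notin T}u_g^2+L^2(\#T)^\alpha\le\sum_{g\notin T}u_g^2+C_0L^2\,\#(\pout T).
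\]
A vertex $g\in\pout T$ has a neighbour in $T$, so $L/2<u_g+|\nabla_gy|$ and therefore $L^2\le8(u_g^2+|\nabla_gy|^2)$. Since $u_g^2\le\mu V(y_g)$ for $g\notin T$, it follows that
\[
\|u^2\|_q\le(1+8C_0)\sum_{g\notin T}\big(u_g^2+|\nabla_gy|^2\big)\le C\,W(y).\qedhere
\]
\end{proof}

The second estimate is where minimality enters. For $A\subset G$, let $\pin A$ be the set of vertices of $A$ with a neighbour outside $A$. Given $x$, let $x^A$ be the function equal to $x$ on $A$ and to $c$ elsewhere, and put
\[
b(A):=\sum_{g\in\pin A}(x_g-c)^2.
\]

\begin{lemma}\label{upper}
Let $x:G\to[c_0,c_1]$ be a minimiser on a finite set $\B$, and let $A\subset G$ be such that $x=c$ on $A\setminus\B$. Then
\[
W(x^A)\le C\,b(A).
\]
\end{lemma}

\begin{proof}
Reset both $x$ and $x^A$ to $c$ on $A\setminus\pin A$, and call the results $x'$ and $z$. The same vertices are changed in both cases, and they lie in $\B$. These vertices and their neighbours lie in $A$, where $x^A=x$ and $z=x'$. Hence
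\[
W(z)-W(x^A)=W(x')-W(x)\ge0.
\]
The function $z$ equals $x$ on $\pin A$ and $c$ elsewhere. Using (\ref{wells}) and $(z_g-z_h)^2\le2(z_g-c)^2+2(z_h-c)^2$, we obtain $W(z)\le(S+\mu)\,b(A)$.
\end{proof}

\section{The behaviour at infinity}\label{asymptotics}

\subsection{Main lemma}

\begin{lemma}[Main lemma]\label{main}
Let $k>1$ and define $p>1$ by $1/p=1-\alpha+\alpha/k$. Let $c\in\{c_0,c_1\}$ and let $\phi:G\to[0,\infty)$ satisfy $\|\nabla\phi\|_p<\infty$. If $x:G\to[c_0,c_1]$ is a minimiser on a finite set $\B$ and $x=c$ on $\{\phi>0\}\setminus\B$, then
\[
\|\phi^k(x-c)^2\|_q\le C\,\|\nabla\phi\|_p^k.
\]
\end{lemma}

\begin{proof}
Put $u:=|x-c|$, $F:=\phi^ku^2$ and $A_s:=\{\phi>s\}$ for $s>0$. The function $F$ is supported in $\B$, and $F=\int_0^\infty ks^{k-1}u^2\one_{A_s}\,ds$. Lemmas \ref{lower} and \ref{upper} give $\|u^2\one_{A_s}\|_q\le C\,W(x^{A_s})\le C\,b(A_s)$. By Minkowski's inequality,
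\begin{equation}\label{first}
\|F\|_q\le C\int_0^\infty ks^{k-1}b(A_s)\,ds.
\end{equation}
A vertex $g$ can lie in $\pin A_s$ only if $\phi_g-|\nabla_g\phi|\le s<\phi_g$. Therefore
\begin{equation}\label{second}
\begin{aligned}
\int_0^\infty ks^{k-1}b(A_s)\,ds
&\le k\sum_{g\in G}\phi_g^{k-1}u_g^2\,|\nabla_g\phi|
\le kL^{2/k}\sum_{g\in G}F_g^{1-1/k}\,|\nabla_g\phi|\\
&\le kL^{2/k}\,\|F\|_q^{1-1/k}\,\|\nabla\phi\|_p.
\end{aligned}
\end{equation}
The second step uses $u\le L$. The third is H\"older's inequality, which applies because $(1-1/k)/q+1/p=1$. Since $\|F\|_q$ is finite, (\ref{first}) and (\ref{second}) give $\|F\|_q^{1/k}\le C\|\nabla\phi\|_p$.
\end{proof}

\subsection{Proof of the existence theorem}

Since $1-\alpha<1/D$, we can fix $k$ so large that $p>D$ in the main lemma.

\begin{proof}[Proof of the theorem]
If one of $D_0,D_1$ is empty, the constant phase belonging to the other is a solution. Otherwise define, for $j\in\{0,1\}$, the Lipschitz functions
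\[
\phi^j:=\max\{d_\varepsilon(\cdot,D_{1-j})-d_\varepsilon(\cdot,D_j),\,0\}\quad\text{on }\overline\Gamma.
\]
The open subset $\mathring D_j$ of $\p\Gamma$ misses $\mathring D_{1-j}$, so it also misses the closure $D_{1-j}$. Thus $\phi^j>0$ on $\mathring D_j$.

The sets $\{\phi^0>0\}$ and $\{\phi^1>0\}$ are disjoint. Choose $f:G\to\{c_0,c_1\}$ with $f=c_j$ on $\{\phi^j>0\}$, and let $x^N$ and their subsequential limit $x$ be given by lemma \ref{existence}. By the main lemma and lemma \ref{summable}, the norms $\|(\phi^j)^k(x^N-c_j)^2\|_q$ are bounded independently of $N$. By Fatou's lemma,
\begin{equation}\label{series}
\sum_{g\in G}(\phi^j_g)^{kq}\,|x_g-c_j|^{2q}<\infty\qquad(j=0,1).
\end{equation}

Given $\eta>0$, let $Z_j:=\{g\in G\mid|x_g-c_j|>\eta\}$. Each $\xi\in\mathring D_j$ has the open neighbourhood $\{\phi^j>\phi^j(\xi)/2\}$, which by (\ref{series}) contains only finitely many points of $Z_j$. Hence $\xi\notin\overline{Z_j}$, and $\mathcal O_j:=\overline\Gamma\setminus\overline{Z_j}$ is the required set.
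\end{proof}

\appendix

\section{Uniform convergence of the minimisers on balls}

The same lemmas give a decay rate that does not depend on the finite set $\B$. We keep $k$ fixed with $p>D$.

\begin{proposition}\label{decay}
Let $\phi:G\to[0,\infty)$ be Lipschitz for $d_\varepsilon$ and let $t>0$. There are $K,\beta>0$ such that, for all $\B$ and $x$ as in the main lemma,
\[
|x_g-c|\le Ke^{-\beta|g|}\quad\text{whenever }\phi_g>2t.
\]
\end{proposition}

\begin{proof}
We use the notation of the proof of the main lemma. By (\ref{wells}), $u^2\le\mu V(x)+Cu^{2q}$ pointwise. So lemmas \ref{lower} and \ref{upper} give
\begin{equation}\label{l2}
\sum_{g\in A}u_g^2\le C\big(b(A)+b(A)^q\big)\quad\text{for every } A\subset\{\phi>0\}.
\end{equation}
By (\ref{second}) and the main lemma, some $s\in(0,t)$ satisfies $b(A_s)\le Ct^{-k}\|\nabla\phi\|_p^k$. Then (\ref{l2}) gives $\sum_{A_t}u^2\le K_1$. In particular $b(A)\le K_1$ for every $A\subset A_t$, and for these sets (\ref{l2}) becomes $\sum_Au^2\le K_2\,b(A)$. The constants $K_1$ and $K_2>1$ do not depend on $x$ or $\B$.

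Let $\phi_g>2t$, $R:=\lfloor|g|/2\rfloor$ and $\B_n(g):=\{h\in G\mid d(g,h)\le n\}$. Every $h\in\B_R(g)$ satisfies $d_\varepsilon(g,h)\le Re^{-\varepsilon|g|/2}$. Hence $\B_R(g)\subset A_t$ once $|g|$ exceeds a threshold independent of $x$ and $\B$. For $1\le n\le R$, the sums $M_n:=\sum_{\B_n(g)}u^2$ then satisfy $M_n\le K_2(M_n-M_{n-1})$, that is, $M_{n-1}\le(1-1/K_2)M_n$. Therefore
\[
u_g^2=M_0\le(1-1/K_2)^RK_1.
\]
For $|g|$ below the threshold, use $u\le L$ and enlarge $K$.
\end{proof}

To state the formulation in \cite[section 4.2]{M} we need its notation. Let $\Sh(g)$ be the set of $\zeta\in\p\Gamma$ such that some geodesic ray from $v$ to $\zeta$ has a vertex within distance $\delta$ of $g$. Suppose that $\Gamma$ is visual, so that $\delta$ can be fixed with all $\Sh(g)$ non-empty. For $U\subset\p\Gamma$ put $\mathcal C_U:=\{g\in G\mid\Sh(g)\subset U\}$, and let $B_r(\xi)$ denote the closed $d_\varepsilon$-ball in $\p\Gamma$. Let $x^N$ be any minimiser on $\B_N$ whose values outside $\B_N$ are $c_1$ on $\mathcal C_{\mathring D_1}$ and $c_0$ elsewhere.

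\begin{corollary}
Suppose that $B_r(\xi)\subset D_j$ with $r>0$, and let $r_0:=3r/\pi^2$ and $\eta>0$. There is an $n_0$ such that $|x^N_g-c_j|\le\eta$ for all $N\ge n_0$ and all $g\in\mathcal C_{B_{r_0}(\xi)}\setminus\B_{n_0}$.
\end{corollary}

\begin{proof}
The values of $x^N$ lie in $[c_0,c_1]$. Otherwise some edge would leave one of the finite sets $\{x^N>c_1\}$ and $\{x^N<c_0\}$, and truncation would strictly lower the term of that edge.

If $\zeta\in\Sh(g)$, a path from $g$ to the ray and then along the ray shows that
\[
d_\varepsilon(g,\zeta)\le(\delta+1/\varepsilon)\,e^{-\varepsilon(|g|-\delta)}.
\]
Put $\phi:=\max\{r/2-d_\varepsilon(\cdot,\xi),0\}$. If $|g|$ is large and $\phi_g>0$, then $\Sh(g)$ lies in the open ball of radius $r$ about $\xi$, and so in $\mathring D_j$. Thus $x^N=c_j$ on $\{\phi>0\}\setminus\B_N$ for large $N$. If $|g|$ is large and $g\in\mathcal C_{B_{r_0}(\xi)}$, then $\phi_g>r/6$, because $r_0<r/3$. Proposition \ref{decay} with $t=r/12$ completes the proof.
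\end{proof}

\end{document}
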